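\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Holomorphicity of stable minimal surfaces via difference quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sagman and Thalmaier that the stable branched minimal immersions from $\C$ to $\R^n$ are exactly the holomorphic curves, up to rigid motion. The proof applies on the complement of any closed countable subset of $\C$, with nothing assumed at the ends.

We test stability on one vector field: the difference quotient of the Weierstrass-Enneper data, times a cut-off. Its normal part is a section already used by Li and Wang. Leaving the field unprojected reduces the computation to two lines and removes the normal bundle from the argument.
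\end{abstract}
\maketitle

\section{Introduction}
By Wirtinger's inequality, no compactly supported deformation can lower the area of a holomorphic curve in $\C^m$. Micallef \cite{Mic} asked whether all area minimizing surfaces in $\R^n$ arise in this way, and he studied the problem under the weaker hypothesis of stability. Following \cite{ST}, we call a map from a Riemann surface to $\R^n$ \textit{holomorphic up to a rigid motion} if it takes values in an even dimensional affine subspace and is holomorphic for a constant orthogonal complex structure there.

In $\R^3$, complete oriented stable minimal surfaces are planes \cite{dCP,FCS}. In higher codimension, Micallef showed that a complete oriented stable minimal surface is holomorphic up to a rigid motion in two cases:
\begin{itemize}
\item it is parabolic and $n=4$ \cite[Theorem I]{Mic};
\item it has genus $0$ and finite total curvature \cite[Theorem IV]{Mic}.
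\end{itemize}

Arezzo, Micallef, and Pirola \cite{AMP} later found counterexamples of genus $2$. Fraser and Schoen \cite{FS} treated genus $1$ and finite total curvature under the assumption of \textit{covering stability}, meaning that all finite covers are stable. Sagman and Thalmaier \cite{ST} were able to allow infinite total curvature in genus $0$. Most recently, Li and Wang \cite{LW} proved holomorphicity for complete parabolic covering stable surfaces of any genus, and their method gives a second proof in genus $0$.

The purpose of this paper is to give a simpler proof of the two main theorems of \cite{ST}. The first concerns the plane.

\begin{thm}[{\cite[Theorem 1.1]{ST}}]\label{thm: plane}
For a branched minimal immersion $F:\C\to\R^n$, stability is equivalent to holomorphicity up to a rigid motion.
\end{thm}

The second allows punctures. In \cite[Theorem 1.2]{ST}, the punctures form a closed discrete set, and $F$ is required to be locally complete with finite total curvature at each of them. We will not need these conditions.

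\begin{thm}\label{thm: main}
Let $P\subset\C$ be closed and countable. For a branched minimal immersion $F:\C\setminus P\to\R^n$, stability is equivalent to holomorphicity up to a rigid motion.
\end{thm}

As in \cite{ST}, a result in genus $1$ follows by passing to the universal cover.

\begin{cor}\label{cor: covering}
Let $X$ be $\C^*$ or a compact Riemann surface of genus $1$, and let $P\subset X$ be closed and countable. For a branched minimal immersion $F:X\setminus P\to\R^n$, covering stability is equivalent to holomorphicity up to a rigid motion. When $X=\C^*$, stability alone suffices.
\end{cor}

\subsection{On the proofs}
Write $\phi=F_z$, and use a dot for the complex bilinear product on $\C^n$. Conformality says that $\phi(z)\cdot\phi(z)=0$, and holomorphicity follows once we know that $\phi(z)\cdot\phi(w)=0$ for all pairs $z,w$.

Sagman and Thalmaier prove this one Taylor coefficient at a time. Their induction uses a family of variations supplied by the Teichm\"uller-theoretic method of Markovi\'c and Sagman \cite{MS}. They then handle punctures by showing that $\phi$ is meromorphic and clearing its poles.

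The closest earlier argument is that of Li and Wang \cite[\S 1.2 and \S 4]{LW}. They project the constant vector $\phi(w)$ to the complexified normal bundle, multiply by a meromorphic function with a simple pole at $w$, and note that the product extends over $w$. They insert this section into Micallef's second variation formula. The result is evaluated by means of differential identities for the normal and tangential projections \cite[Lemmas 4.1 and 4.2]{LW}.

We use instead the field
\begin{equation}\label{eq: field}
V(z)=\chi(z)\,\frac{\phi(z)-\phi(w)}{z-w},
\end{equation}
where $\chi$ is a cut-off. Its normal part is $-\chi(z)(z-w)^{-1}\phi(w)^\perp$, so the destabilizing direction is that of Li and Wang, and the idea of obtaining the two-point identity from it is theirs. Our contribution is the observation that one should not project. The field \eqref{eq: field} is visibly smooth, also at $w$ and at branch points, and it is holomorphic apart from the cut-off. Stability gives an inequality for arbitrary, not necessarily normal, fields (Lemma \ref{lem: stability}), and for \eqref{eq: field} both sides can be read off from the product rule (Lemma \ref{lem: main}). Thus no normal bundle, connection, or projection identity is needed, and there is no induction.

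Lemma \ref{lem: stability} is a complexified form, in flat space, of the comparison between the second variations of area and energy due to Ejiri and Micallef \cite[Theorem 2.1 and its proof]{EM}. For normal fields it is the stability inequality of \cite{Mic}. We derive it in a few lines from the definition of area, so our proofs do not rely on any of these papers.

\subsection{Explicit destabilization radii}
The argument is quantitative in every codimension. Let $\D_r=\{|z|<r\}$, and let $\dist(v,\C\phi)$ be the distance from $v\in\C^n$ to the complex line spanned by $\phi$.

\begin{thm}\label{thm: radius}
Let $F$ be a branched minimal immersion of a neighbourhood of $\overline{\D}_r$ into $\R^n$, and let $\phi=F_z$. Then $F$ is unstable on $\overline{\D}_r$ whenever
\begin{equation}\label{eq: radius}
\int_{\D_r}\frac{|\phi(0)\cdot\phi|^2}{|z|^4|\phi|^2}\,dxdy>\frac{1}{r^4}\int_{\D_r}\dist(\phi(0),\C\phi)^2\,dxdy.
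\end{equation}
\end{thm}

The right hand side is at most $\pi|\phi(0)|^2/r^2$, and the criterion is sharp for Enneper's surface. A different criterion for $n=3$, in terms of Taylor coefficients, is given in \cite[Theorem 1.7]{ST}.

\section{Preliminaries}
For $u,v\in\C^n$ we set $u\cdot v=\sum_i u_iv_i$ and $|u|^2=u\cdot\bar u$. We write $z=x+iy$ and $\partial_z=\frac12(\partial_x-i\partial_y)$. Functions are integrated against $dxdy$.

\subsection{Branched minimal immersions}\label{sec: basics}
A branched minimal immersion is a non-constant conformal harmonic map $F$ from a connected Riemann surface to $\R^n$. By a \textit{region} we mean a compact subsurface $K$ with smooth boundary. A \textit{variation} on $K$ is a smooth map $W:K\to\R^n$ that vanishes on $\partial K$. The area of a map $G:K\to\R^n$ is $A(G)=\int_K|G_x\wedge G_y|$. We say that $F$ is \textit{stable on $K$} if
\begin{equation}\label{eq: stable}
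\liminf_{t\to0}\frac{A(F+tW)-A(F)}{t^2}\geq0
\end{equation}
for every variation $W$, and \textit{stable} if it is stable on every region. Since the first variation vanishes, this is the condition $\frac{d^2}{dt^2}|_{t=0}A(F+tW)\geq0$ of \cite{ST}, written so that differentiability in $t$ need not be discussed.

For any smooth map $G$ to $\R^n$,
\[
4|G_z|^2=|G_x|^2+|G_y|^2,\qquad 4\,G_z\cdot G_z=|G_x|^2-|G_y|^2-2i\,G_x\cdot G_y.
\]
Together with $\sqrt{1-s}\leq1-s/2$, this gives
\begin{equation}\label{eq: area}
|G_x\wedge G_y|=2\sqrt{|G_z|^4-|G_z\cdot G_z|^2}\leq 2|G_z|^2-\frac{|G_z\cdot G_z|^2}{|G_z|^2},
\end{equation}
where the quotient is read as $0$ if $G_z=0$. Equality holds when $G$ is conformal.

\subsection{Weierstrass-Enneper data}
Let $F$ be a branched minimal immersion of a domain $\Omega\subset\C$. Its Weierstrass-Enneper data is $\phi=F_z:\Omega\to\C^n$. Harmonicity, conformality, and the derivative of the conformality relation read
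\begin{equation}\label{eq: null}
\phi_{\bar z}=0,\qquad \phi\cdot\phi=0,\qquad \phi\cdot\phi_z=0.
\end{equation}
The zeros of $\phi$ are the branch points. They are isolated, so we may ignore them in integrals. The following criterion is standard (compare \cite[Theorem 2.1]{ST}).

\begin{lem}\label{lem: isotropy}
If $\phi(z)\cdot\phi(w)=0$ for all $z,w\in\Omega$, then $F$ is holomorphic up to a rigid motion.
\end{lem}
\begin{proof}
The bilinear product vanishes on the complex span $L$ of the values of $\phi$. Choose a basis $e_j=u_j-iv_j$ of $L$, with $u_j,v_j\in\R^n$, such that $e_j\cdot\bar e_k=2\delta_{jk}$. Since also $e_j\cdot e_k=0$, the vectors $u_1,v_1,u_2,v_2,\dots$ are orthonormal. On their real span $E$, define an orthogonal complex structure by $Ju_j=v_j$ and $Jv_j=-u_j$. Then $Je_j=ie_j$, so $J\phi=i\phi$. As $2\phi=F_x-iF_y$, we get $F_x,F_y\in E$ and $JF_x=F_y$. Thus $F$ maps the connected set $\Omega$ holomorphically into a translate of $E$.
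\end{proof}

\section{Proof of the main theorems}

\subsection{The stability inequality}
In this subsection, $F$ is a branched minimal immersion of a domain $\Omega\subset\C$, and $K\subset\Omega$ is a region on which $F$ is stable.

\begin{lem}\label{lem: stability}
Every smooth $V:K\to\C^n$ that vanishes on $\partial K$ satisfies
\begin{equation}\label{eq: stability}
\int_K\frac{|\phi\cdot V_z|^2}{|\phi|^2}\leq\int_K\dist(V_{\bar z},\C\phi)^2.
\end{equation}
\end{lem}
\begin{proof}
Let $W$ be a real variation, and apply \eqref{eq: area} to $G=F+tW$. We have $G_z\cdot G_z=2t\,\phi\cdot W_z+t^2\,W_z\cdot W_z$. Also $\int_K\bar\phi\cdot W_z=0$, by parts. Hence
\[
\frac{A(F+tW)-A(F)}{t^2}\leq2\int_K|W_z|^2-\int_K\frac{|2\phi\cdot W_z+t\,W_z\cdot W_z|^2}{|\phi+tW_z|^2}.
\]
Letting $t\to0$, stability and Fatou's lemma give
\[
2\int_K\frac{|\phi\cdot W_z|^2}{|\phi|^2}\leq\int_K|W_z|^2.
\]
Add these inequalities for $W=\operatorname{Re}V$ and $W=\operatorname{Im}V$. By the parallelogram law and $(\overline V)_z=\overline{V_{\bar z}}$, the sum is
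\[
\int_K\frac{|\phi\cdot V_z|^2+|\bar\phi\cdot V_{\bar z}|^2}{|\phi|^2}\leq\frac12\int_K\big(|V_z|^2+|V_{\bar z}|^2\big)=\int_K|V_{\bar z}|^2,
\]
where the last step is integration by parts. This is \eqref{eq: stability}, because $\dist(v,\C\phi)^2=|v|^2-|\bar\phi\cdot v|^2/|\phi|^2$.
\end{proof}

Adding a multiple of $\phi$ to $V$ changes neither integrand in \eqref{eq: stability}. For this reason the growth of $\phi$ does not enter the next estimate.

\begin{lem}\label{lem: main}
Let $w\in\Omega$ and $a=\phi(w)$. Let $\chi:K\to\R$ be smooth and zero on $\partial K$, and put $u=\chi/(z-w)$ on $K\setminus\{w\}$. Then
\begin{equation}\label{eq: main}
\int_K|u_z|^2\,\frac{|a\cdot\phi|^2}{|\phi|^2}\leq\int_K|u_{\bar z}|^2\dist(a,\C\phi)^2\leq|a|^2\int_K|u_{\bar z}|^2.
\end{equation}
\end{lem}
\begin{proof}
The difference quotient $(\phi-a)/(z-w)$ is holomorphic on $\Omega$, so $V=u\,(\phi-a)$ is smooth on $K$ and zero on $\partial K$. Away from $w$, the product rule and \eqref{eq: null} give
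\[
\phi\cdot V_z=-u_z\;a\cdot\phi,\qquad V_{\bar z}=u_{\bar z}\,(\phi-a).
\]
Since $\dist(\phi-a,\C\phi)=\dist(a,\C\phi)\leq|a|$, Lemma \ref{lem: stability} gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm: plane}}\label{sec: plane}
We first recall the classical direction, which holds on any Riemann surface.

\begin{proof}[Holomorphic implies stable]
After a rigid motion, $F$ is a holomorphic map into $\C^m\subset\C^m\times\R^{n-2m}$. Let $\omega$ be the K\"ahler form of $\C^m$, viewed as a constant $2$-form on $\R^n$. Wirtinger's inequality says that $\omega(X,Y)\leq|X\wedge Y|$, with equality if $X\in\C^m$ and $Y=iX$. For a variation $W$ on a region $K$, Stokes' theorem then gives
\[
A(F+tW)\geq\int_K(F+tW)^*\omega=\int_KF^*\omega=A(F).\qedhere
\]
\end{proof}

\begin{proof}[Stable implies holomorphic]
Fix $w\in\C$. Apply Lemma \ref{lem: main} on the disk $|z-w|\leq r$ with $\chi=1-|z-w|^2/r^2$. Then
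\begin{equation}\label{eq: u}
u=\frac1{z-w}-\frac{\bar z-\bar w}{r^2},\qquad u_z=-\frac1{(z-w)^2},\qquad u_{\bar z}=-\frac1{r^2},
\end{equation}
and so
\[
\int_{|z-w|\leq r}\frac{|\phi(w)\cdot\phi(z)|^2}{|z-w|^4\,|\phi(z)|^2}\leq\frac{\pi|\phi(w)|^2}{r^2}.
\]
Letting $r\to\infty$ shows that $\phi(w)\cdot\phi(z)=0$ for all $z$. Since $w$ was arbitrary, Lemma \ref{lem: isotropy} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}
Only the cut-off changes. The set $\Omega=\C\setminus P$ is open, and it is connected because $P$ is countable. The next lemma is the usual logarithmic cut-off trick.

\begin{lem}\label{lem: cutoff}
For every closed disk $D\subset\Omega$ and every $\varepsilon>0$, there is a real $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $D$ and $\|\nabla\chi\|_{L^2}\leq\varepsilon$.
\end{lem}
\begin{proof}
Fix a smooth $\beta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. List $P\cup\{\infty\}$ as $p_1,p_2,\dots$, with $p_1=\infty$, and set
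\[
\chi_1=\beta\big(T_1^{-1}\log|z|\big),\qquad \chi_j=\beta\big(-T_j^{-1}\log|z-p_j|\big)\quad(j\geq2).
\]
Each $\chi_j$ vanishes on an open neighbourhood $U_j$ of $p_j$ in the Riemann sphere, and $\int|\nabla\chi_j|^2=2\pi T_j^{-1}\int_\R(\beta')^2$. Take $T_j>0$ so large that $\chi_j=1$ on $D$ and $\|\nabla\chi_j\|_{L^2}\leq2^{-j}\varepsilon$. Finitely many $U_j$ cover the compact set $P\cup\{\infty\}$. The product $\chi$ of the corresponding $\chi_j$ has compact support in $\Omega$, equals $1$ on $D$, and satisfies $|\nabla\chi|\leq\sum_j|\nabla\chi_j|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We have already seen that holomorphic maps are stable. Suppose that $F$ is stable. Fix $w\in\Omega$ and a closed disk $D\subset\Omega$ with centre $w$ and radius $\rho$. Apply Lemma \ref{lem: main} with $\chi$ from Lemma \ref{lem: cutoff}, on a region containing its support. On $D\setminus\{w\}$ we have $u_z=-(z-w)^{-2}$ and $u_{\bar z}=0$, while $|u_{\bar z}|\leq|\nabla\chi|/\rho$ outside $D$. Therefore
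\[
\int_D\frac{|\phi(w)\cdot\phi(z)|^2}{|z-w|^4\,|\phi(z)|^2}\leq\frac{|\phi(w)|^2\,\varepsilon^2}{\rho^2}.
\]
As $\varepsilon$ is arbitrary, the holomorphic function $\phi(w)\cdot\phi$ vanishes on $D$, and hence on $\Omega$. Now apply Lemma \ref{lem: isotropy}.
\end{proof}

\begin{remark}
The proof uses only that $\Omega$ is a plane domain for which Lemma \ref{lem: cutoff} holds. It therefore applies to every parabolic domain in $\C$.
\end{remark}

\begin{remark}
We are free to add the branch points to $P$. So it is enough to assume stability under variations compactly supported away from the branch points. For these, the second variation depends only on the normal component. Hence the theorems also hold if stability is defined using normal variations, as in \cite{LW,Mic}.
\end{remark}

\subsection{Covering stability}
The passage to the universal cover below is the one used in \cite{ST}.

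\begin{proof}[Proof of Corollary \ref{cor: covering}]
Lifts of holomorphic maps are holomorphic, hence stable. Conversely, if $X=\C^*$ and $F$ is stable, apply Theorem \ref{thm: main} to the closed countable set $P\cup\{0\}$.

Now let $X=\C/\Gamma$ be a torus with projection $\pi$, and let $F$ be covering stable. Put $\Omega=\C\setminus\pi^{-1}(P)$. Any region in $\Omega$ embeds in $\Omega/N\Gamma$ for large $N$, and $\Omega/N\Gamma$ is a finite cover of $X\setminus P$. So $F\circ\pi$ is stable on $\Omega$. By Theorem \ref{thm: main} it is holomorphic up to a rigid motion, and then so is $F$.
\end{proof}

\section{Destabilization radii}

\begin{proof}[Proof of Theorem \ref{thm: radius}]
If $F$ is stable on $\overline{\D}_r$, then the first inequality in \eqref{eq: main}, with $w=0$ and $u$ as in \eqref{eq: u}, is the negation of \eqref{eq: radius}.
\end{proof}

For Enneper's surface, $\phi=(1-z^2,\,i(1+z^2),\,2z)$ and $a=\phi(0)=(1,i,0)$. Here $a\cdot\phi=-2z^2$, $\bar a\cdot\phi=2$, and $|\phi|^2=2(1+|z|^2)^2$. Thus \eqref{eq: radius} reads
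\[
\frac{2\pi r^2}{1+r^2}>\frac{2\pi}{1+r^2},
\]
that is, $r>1$. This is optimal. For $r<1$ the Gauss image has area less than $2\pi$, which implies stability by a theorem of Barbosa and do Carmo \cite{BdC}.

\begin{remark}
Take $w=0$ and $r=1$, and let $q=(\phi-a)/z$. Our field is then
\[
V=(1-|z|^2)\,q=(q+\bar za)-\bar z\phi,
\]
and $q+\bar za$ is the harmonic extension of $z^{-1}\phi|_{\partial\D_1}$. Up to a tangential term, $V$ is therefore the variation that \cite{MS} attaches to the test function $z^{-1}$. The energy functional used in \cite{MS,ST} sees only finitely many Taylor coefficients of $\phi$ on this variation. The left hand side of \eqref{eq: stability} retains the whole function $a\cdot\phi$, which is why one field for each $w$ is enough.
\end{remark}

\end{document}
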